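\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\X}{\mathfrak X}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\aff}{\mathfrak{aff}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Proof}{\noindent{\sl Proof.} }
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\title{Poisson structures with parabolic linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a proper parabolic subalgebra $\p$ of a complex simple Lie algebra is nondegenerate in Weinstein's sense if and only if it is $\aff(n)$. For every such $\p$, two analytic Poisson structures with linear part $\p$ are analytically isomorphic as soon as they are formally isomorphic. In two large families of cases we find all these structures. When $\dim\p/[\p,\p]\ge3$, they form one trigonometric family with one parameter. When the nilradical is abelian, and the flag variety is neither a projective space nor a quadric, they are classified by the Weierstrass cubics $y^2=4x^3-g_2x-g_3$.
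\end{abstract}

\section{Introduction}

At a zero of a Poisson structure $\Pi$, the linear part $\Pi^{(1)}$ is the Lie--Poisson structure of a Lie algebra. Weinstein \cite{W} calls this Lie algebra formally (analytically, smoothly) \emph{nondegenerate} when all Poisson structures of that class with the same linear part are locally isomorphic to $\Pi^{(1)}$. One wants to know which Lie algebras are nondegenerate and, for the others, what the nonlinear structures are. The main known families of formally and analytically nondegenerate algebras are the semisimple ones \cite{W,C} and the algebras $\aff(n)=\mathfrak{gl}(n)\ltimes\C^n$. The second family is due to Dufour and Zung \cite{DZ}, and was found independently in the formal case by Bordemann, Makhlouf and Petit \cite{BMP}. For the smooth problem, see \cite{MZ} and its references.

Both families consist of parabolic subalgebras, since $\aff(n)$ is the stabilizer in $\mathfrak{sl}(n+1)$ of a line, or of a hyperplane. We call these two stabilizers \emph{affine}. In this paper $\g$ is a complex simple Lie algebra, $\p\neq\g$ is an arbitrary parabolic subalgebra, $\n$ is its nilradical, and $Y=G/P$ is its flag variety.

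\begin{theorem}\label{A}
The algebra $\p$ is formally nondegenerate if and only if it is analytically nondegenerate, and this happens if and only if $\p$ is affine.
\end{theorem}

\begin{theorem}\label{B}
Two germs of analytic Poisson structures with linear part $\p$ which are formally isomorphic are analytically isomorphic.
\end{theorem}

In Section 2 we attach an explicit analytic Poisson structure $\Pi_c$ on $(\p^*,0)$ to each of the following functions $c$:
\begin{align*}
c_a(z)&=\sqrt a\,\coth(\sqrt a\,z)=\frac1z+\frac a3z+\cdots, &&a\in\C,\ \ \p\text{ arbitrary};\\
\zeta(z;g_2,g_3)&=\frac1z-\frac{g_2}{60}z^3-\frac{g_3}{140}z^5+\cdots, &&(g_2,g_3)\in\C^2,\ \ \n\text{ abelian}.
\end{align*}
Here $\zeta$ is the Weierstrass zeta function of the possibly singular cubic $y^2=4x^3-g_2x-g_3$. The function $1/z$ gives the linear structure. Our main result says that in the cases below there is nothing else.

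\begin{theorem}\label{C}
Let $\Pi$ be a formal (resp.\ analytic) Poisson structure with linear part $\p$.
\begin{enumerate}
\item[(a)] If $\dim\p/[\p,\p]\ge3$, then $\Pi$ is formally (resp.\ analytically) isomorphic to $\Pi_{c_a}$ for exactly one $a\in\C$.
\item[(b)] If $\n$ is abelian and $Y$ is neither a projective space nor a quadric, then $\Pi$ is formally (resp.\ analytically) isomorphic to $\Pi_{\zeta(\,\cdot\,;g_2,g_3)}$ for exactly one $(g_2,g_3)\in\C^2$.
\end{enumerate}
\end{theorem}

Part (a) covers all Borel subalgebras in rank at least $3$. Part (b) covers the stabilizers of a $k$-plane in $\mathfrak{sl}(N)$ for $N\geq5$ and $2\le k\le N-2$, the algebras $\mathfrak{gl}(n)\ltimes S^2\C^n$ for $n\ge3$ and $\mathfrak{gl}(n)\ltimes\Lambda^2\C^n$ for $n\ge5$, and two algebras coming from $E_6$ and $E_7$. It was suggested in \cite{DZ} that the open coadjoint orbit of $\aff(n)$ has a part in its nondegeneracy. The stabilizer of a $k$-plane has such an orbit whenever $k$ and $N$ are coprime (Elashvili, see \cite{DK}), and yet for $2\le k\le N-2$ its Poisson structures have the moduli of elliptic curves. For quadrics, and for nonabelian $\n$ with $\dim\p/[\p,\p]\le2$, Theorems \ref{A} and \ref{B} apply, but we do not determine the moduli.

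The method is to view $\p^*$ as a transversal to a symplectic leaf of $\g^*\times Y$. The Jacobi identity then becomes a classical dynamical Yang--Baxter equation with values in the multivector fields of $Y$. Several tools come from the usual theory of that equation: the function $\coth$ \cite{EV,AM}, the Poisson bracket defined by a dynamical $r$-matrix \cite{X}, Dirac reduction to a Cartan subalgebra \cite{FGP}, and gauge transformations governed by invariant differential forms \cite{ES}. Dynamical $r$-matrices were used to linearize dual Poisson--Lie groups in \cite{EEM}. Unlike the elliptic solutions in \cite{EV}, ours have no spectral parameter, and they solve the equation only after projection to $Y$. Our convergence proof begins, as in \cite{DZ}, with a semi-linearization based on \cite{Z}.

Section 2 constructs the models, and Section 3 computes the cohomology of the linear structure. Section 4 gives the semi-linearization. Theorems \ref{B} and \ref{C} are proved in Section 5, and Theorem \ref{A} in Section 6.

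\section{Models for $\p$}

Fix Cartan and Borel subalgebras $\ft\subset\fb\subset\p$, and write $\p=\fl\ltimes\n$ with $\ft\subset\fl$. Let $T,L,P$ be the corresponding subgroups of the adjoint group $G$, and let $W,W_L$ be the Weyl groups of $G,L$. The simple roots that occur in $\n$ are called \emph{marked}. There are $d=\dim\p/[\p,\p]$ of them, and their fundamental coweights $z_1,\dots,z_d$ form a basis of the center of $\fl$. The element $z_0=\sum z_i$ grades $\n$ by positive integers. The part $\n_1$ of degree one generates $\n$, and $\fl$ acts faithfully on $\n_1$ because $\g$ is simple.

We use the Killing form to identify $\g^*$ with $\g$ and $\Lambda^j\g$ with the alternating $j$-forms. Elements of $\Lambda^2\g$ are also skew operators, by $\omega(\xi,\eta)=\langle\xi,\omega\eta\rangle$. Put $\phi(\xi,\eta,\chi)=\langle\xi,[\eta,\chi]\rangle$. Choose an orthonormal basis $h_i$ of $\ft$ and root vectors with $\langle e_\alpha,e_{-\alpha}\rangle=1$. A $T$-invariant element of $\Lambda^2\g$ has the form
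\begin{equation}\label{omega}
f+\sum_{\alpha>0}u_\alpha\,e_\alpha\wedge e_{-\alpha},\qquad f\in\Lambda^2\ft.
\end{equation}
With $u_{-\alpha}=-u_\alpha$, it multiplies each $e_\alpha$ by $u_\alpha$. A \emph{triple} is a set of three roots with $\alpha+\beta+\gamma=0$. In formulas we often write $\alpha$ for $\alpha(t)$, where $t\in\ft$ is the variable.

Let $\X^j=H^0(Y,\Lambda^jTY)$, and let $\rho:\Lambda^j\g\to\X^j$ be induced by the action homomorphism $\g\to\X^1$. The cotangent spaces of $Y$ are the conjugates of $\n$, so $\ker\rho$ consists of the forms which vanish on all these conjugates. The map $\rho$ is injective on $\Lambda^j\ft$, because a faithful torus action is generically free. Also $(\X^j)^G=0$ for $j>0$, because $z_0$ has negative eigenvalues on $\g/\p$.

We need the following theorem of Kostant \cite[Theorem 0.5 and (0.15)]{K}.
\begin{itemize}
\item[(K)] A $j$-form which vanishes on all conjugates of all $j$-dimensional abelian ideals of $\fb$ belongs to the ideal of $\Lambda\g$ generated by the forms $\iota_v\phi$, $v\in\g$.
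\end{itemize}
In degree $3$ this ideal consists of the forms $D\cdot\phi=\phi(D\cdot,\cdot,\cdot)+\phi(\cdot,D\cdot,\cdot)+\phi(\cdot,\cdot,D\cdot)$, where $D\in\operatorname{End}\g$. They vanish on every abelian subalgebra.

\begin{lemma}\label{kernel}
Suppose that $\p$ is not affine. Then every element of $\ker\rho\cap\Lambda^2\g$ has the form $\iota_v\phi$. In particular, if $\rho$ kills \eqref{omega}, then $u_\alpha+u_\beta+u_\gamma=0$ for every triple.
\end{lemma}

\Proof A two-dimensional abelian ideal has roots $\theta$ and $\theta-\alpha$, with $\theta$ the highest root and $\alpha$ simple. It lies in $\n$ unless $\alpha$ is the only marked root and has coefficient $1$ in $\theta$. As $\theta-\alpha$ is a root, this forces $\alpha$ to be an end node in type $A$. Now apply (K). If $\iota_v\phi$ is $T$-invariant, then $v\in\ft$ and $u_\alpha=-\alpha(v)$. \fin

Let $r:(\g,0)\to\X^2$ be a formal or analytic equivariant map; then $r(0)=0$. Define a bivector field $\pi_r$ on $\g\times Y$ by
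\begin{equation}\label{bracket}
\{\xi,\eta\}=[\xi,\eta],\qquad\{\xi,F\}=\rho(\xi)F,\qquad\{F,F'\}=-r(x)(dF,dF').
\end{equation}
Here $\xi,\eta\in\g$ are linear functions of $x\in\g$, and $F,F'$ are local functions on $Y$. The vector fields $\{\xi,\cdot\}$ generate the diagonal action, which preserves $\pi_r$. So the Jacobiator of $\pi_r$ is an equivariant map $\g\to\X^3$, and it is determined by its values at regular points $t\in\ft$.

At such points it equals the Jacobiator of the Dirac bracket on $\ft\times Y$. The constraints $e_\alpha=0$ satisfy $\{e_\alpha,e_\beta\}(t)=\alpha(t)\delta_{\alpha,-\beta}$. Hence the Dirac bracket is given, for $h,h'\in\ft$, by
\begin{equation}\label{dirac}
\{h,h'\}=0,\qquad\{h,F\}=\rho(h)F,\qquad\{F,F'\}=B(t)(dF,dF'),
\end{equation}
where
\[
B=-r-\rho(R_0),\qquad R_0(t)=\sum_{\alpha>0}\frac{e_\alpha\wedge e_{-\alpha}}{\alpha(t)}.
\]
For later use, consider a map $(t,y)\mapsto(t,\Phi_t(y))$ with $\Phi_t$ commuting with $T$. By the chain rule, if it carries a bracket of the form \eqref{dirac} to another one, with $B'$ in place of $B$, then
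\begin{equation}\label{gauge}
\sum_i\rho(h_i)\wedge\Phi_t^{-1}\partial_i\Phi_t=B(t)-\Phi_t^*B'(t).
\end{equation}

For an odd function $c(z)=1/z+\tilde c(z)$, with $\tilde c$ holomorphic at $0$, put $r_c(x)=\rho(\tilde c(\ad x))$.

\begin{lemma}\label{models}
The bivector field $\pi_{r_c}$ is Poisson for $c=c_a$. If $\n$ is abelian, it is Poisson for $c=\zeta$.
\end{lemma}

\Proof We have $B=-\rho(R)$, where $R=\sum_{\alpha>0}c(\alpha)e_\alpha\wedge e_{-\alpha}$. The Jacobiator of \eqref{dirac} is $-\rho(\Psi)$, where
\[
\Psi(\xi,\eta,\chi)=\sum_{\rm cyclic}\Big(\sum_i\langle h_i,\xi\rangle\,\partial_iR(\eta,\chi)+\langle\xi,[R\eta,R\chi]\rangle\Big).
\]
The only components of $\Psi$ that can be nonzero are, for $h\in\ft$ and for triples,
\begin{align*}
\Psi(h,e_\alpha,e_{-\alpha})&=-(c'+c^2)(\alpha)\ \phi(h,e_\alpha,e_{-\alpha}),\\
\Psi(e_\alpha,e_\beta,e_\gamma)&=\big(c(\alpha)c(\beta)+c(\beta)c(\gamma)+c(\gamma)c(\alpha)\big)\,\phi(e_\alpha,e_\beta,e_\gamma).
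\end{align*}
For $c=c_a$ this gives $\Psi=-a\phi$, and $\rho(\phi)\in(\X^3)^G=0$.

For $c=\zeta$ we have $\zeta'=-\wp$, and the Frobenius--Stickelberger identity
\[
\big(\zeta(\alpha)+\zeta(\beta)+\zeta(\gamma)\big)^2=\wp(\alpha)+\wp(\beta)+\wp(\gamma),
\]
which extends to singular cubics by continuity. So $\Psi=D\cdot\phi$, where $D$ kills $\ft$ and multiplies $e_\alpha$ by $\frac12(\wp-\zeta^2)(\alpha)$. This form vanishes on the conjugates of $\n$, since they are abelian. \fin

Let $o\in Y$ be the base point, and let $U=N_-o\cong N_-$ be the big cell, where $N_-$ is the unipotent group opposite to $P$. For the bracket $\pi_0$, the functions on $U$ and the elements of $\n_-$ generate the Poisson algebra of $T^*U$. For $\xi\in\p$, the function $(x,uo)\mapsto\langle x,\operatorname{Ad}_u\xi\rangle$ commutes with all of them, because it is $N_-$-invariant and $\operatorname{Ad}_u\xi$ fixes $uo$. These functions have the brackets of $\p$. Thus
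\begin{equation}\label{split}
(\g\times U,\pi_0)\cong T^*U\times\p^*.
\end{equation}
The slice $S=\n_-^\perp\times\{o\}\cong\p^*$ is transverse to the symplectic leaf of $(0,o)$. If $\pi_r$ is Poisson, let $\Pi_r$ be its transverse structure, that is, the Dirac bracket on $S$. Up to isomorphism it does not depend on the slice \cite{W}. Our models are
\[
\Pi_c:=\Pi_{r_c}.
\]

Let $\res$ denote restriction of multivector fields to $S$, followed by the projection to $\p^*$ given by \eqref{split}. The dilations of $\g$ give $\pi_0$ weight $-1$, and give the part of $r$ of degree $m$ weight $m$. By \eqref{split}, the correction term in Dirac's formula for $\Pi_r$ is at least quadratic in $r$. It follows that $\Pi_r$ has linear part $\p$, and that if the lowest term $s$ of $r-r'$ has degree $k-2$, then
\begin{equation}\label{variation}
\Pi_r-\Pi_{r'}=-\res(s)+\text{terms of degree}>k.
\end{equation}

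\section{Cohomology for $\p$}

The multivector fields on $\p^*$ with coefficients of degree $k$, with the differential $[\Pi^{(1)},\cdot]$, form the Chevalley--Eilenberg complex $C^\bullet(\p,S^k\p)$. We compare it with the complex
\[
\D_k^j=(S^{k-j}\g\otimes\X^j)^G,\qquad\delta=[\pi_0,\cdot],
\]
of invariant multivector fields on $\g\times Y$ tangent to $Y$. In an orthonormal basis $\xi_\nu$ of $\g$ we have $\delta=\pm\sum\rho(\xi_\nu)\wedge\partial/\partial x_\nu$. So $\delta\rho(\omega)=\pm\rho(d\omega)$ for an invariant polynomial differential form $\omega$ on $\g$.

By the theorems of Chevalley and Solomon \cite{S}, restriction identifies the invariant polynomial $1$-forms on $\g$ with the $W$-invariant ones on $\ft$, and they are all sums of terms $F\,dF'$ with $F,F'$ invariant. This has the following consequence.
\begin{itemize}
\item[(S)] The differential of an invariant polynomial $1$-form on $\g$ takes values in $\Lambda^2\ft$ along $\ft$. Every closed $W$-invariant polynomial $2$-form on $\ft$ is obtained in this way.
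\end{itemize}

By \cite{D}, the Lie algebra $\g'=\X^1$ equals $\g$ except in three cases, in each of which $d=1$ and $\n$ is not abelian:
\begin{enumerate}
\item[(E1)] $\mathfrak{sp}(2m)\subset\mathfrak{sl}(2m)$, $m\ge2$, with $Y=\mathbb P^{2m-1}$;
\item[(E2)] $\mathfrak{so}(2m+1)\subset\mathfrak{so}(2m+2)$, $m\ge3$, with $Y$ the spinor variety;
\item[(E3)] $\g_2\subset\mathfrak{so}(7)$, with $Y$ the five-dimensional quadric.
\end{enumerate}
In all cases the centralizer $\ft'$ of $\ft$ in $\g'$ is a Cartan subalgebra. Let $\bar R_0(t)$ be the image of $\rho(R_0(t))$ in the $\ft'$-module $\X^2/\Lambda^2\ft'$. Let $\mathcal M$ be the set of weights $\mu$ for which the components of $\bar R_0$ of weights $\mu$ and $-\mu$ are both nonzero functions of $t$.

\begin{lemma}\label{weights}
The set $\mathcal M$ spans the annihilator of $\ft$ in $(\ft')^*$. It is nonempty if $\p$ is not affine.
\end{lemma}

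\Proof The weights in $\mathcal M$ vanish on $\ft$. If $\g'=\g$ and $\p$ is not affine, then $0\in\mathcal M$ by Lemma \ref{kernel}, since $1/\alpha+1/\beta+1/\gamma\not\equiv0$ for a triple.

In case (E1), take Darboux coordinates $p_i,q_i$ on $\C^{2m}$. Then $\X^2$ is the space of quadratic bivector fields, modulo multiples of the Euler field. For $i\ne j$, the coefficient of $p_iq_i\,\partial_{p_j}\wedge\partial_{q_j}$ is well defined on $\X^2/\Lambda^2\ft'$. On $\bar R_0$ it is a nontrivial linear combination of $1/(\varepsilon_i-\varepsilon_j)$ and $1/(\varepsilon_i+\varepsilon_j)$. Exchanging $i$ and $j$ changes the sign of the weight, and these weights span the annihilator of $\ft$.

In case (E2), $\ft$ is the hyperplane $\varepsilon_0=0$. The short root vector $e_{\pm\varepsilon_i}$ is a combination, with nonzero coefficients, of the root vectors $e'_{\pm\varepsilon_i+\varepsilon_0}$ and $e'_{\pm\varepsilon_i-\varepsilon_0}$ of $\g'$. So $R_0\in\Lambda^2\g'$ has nonzero components of weights $\pm\mu$, where $\mu=2\varepsilon_0$. In case (E3), $\ft$ is the kernel of $\mu=\varepsilon_1+\varepsilon_2+\varepsilon_3$, and $e_{\pm\varepsilon_i}$ is such a combination of $e'_{\pm\varepsilon_i}$ and $e'_{\mp(\varepsilon_j+\varepsilon_k)}$, with the same conclusion. In both cases $\mu$ is not a weight of $\g'$. By Lemma \ref{kernel} for $\g'$, the two components remain nonzero in $\X^2/\Lambda^2\ft'$. \fin

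\begin{lemma}\label{compare}
For $k\ge2$ we have $H^0(\p,S^k\p)=H^1(\p,S^k\p)=0$, and $\res$ induces an isomorphism $H^2(\D_k)\to H^2(\p,S^k\p)$.
\end{lemma}

\Proof We have $H^0(\D_k)=0$, since $\rho$ is injective on $\g$. Let $v\in\D^1_k$ be a cocycle. By equivariance $v(t)\in\ft'$, and
\[
0=\pm\delta v(t)=\sum_i\rho(h_i)\wedge\partial_iv(t)-[v(t),\rho(R_0(t))].
\]
So $\mu(v(t))=0$ for all $\mu\in\mathcal M$, and $v(t)\in\ft$ by Lemma \ref{weights}. Hence $v$ takes values in $\g$, that is, it is an invariant $1$-form. By (S) and the injectivity of $\rho$ on $\Lambda^2\ft$, this form is closed, hence exact. Thus $H^1(\D_k)=0$.

Let $\hat U$ be the formal neighborhood of $o$. Consider the Poisson complex of $(\g\times\hat U,\pi_0)$, with coefficients polynomial on $\g$. By \eqref{split} and the Poincar\'e lemma on $T^*\hat U$, the map $\res$ is a quasi-isomorphism from it to $C^\bullet(\p,S\p)$. On the other hand, by \eqref{bracket} it is the sum over $k$ of the total complexes of the double complexes
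\[
C^i\big(\g,\ S^{k-j}\g\otimes\Gamma(\hat U,\Lambda^jTY)\big).
\]
The coefficient module is coinduced from the $\p$-module $E^j=S^{k-j}\g\otimes\Lambda^j(\g/\p)$. By Shapiro's lemma we get a spectral sequence with first page $H^i(\p,E^j)$, converging to $H^{i+j}(\p,S^k\p)$. Its row $i=0$ is $\D_k$.

For a finite-dimensional algebraic $P$-module $E$, also viewed as a bundle on $Y$, we have \cite{HS,B}
\begin{equation}\label{HS}
H^\bullet(\p,E)=H^\bullet(\fl)\otimes H^\bullet(\p,\fl;E),\qquad H^\bullet(\p,\fl;E)=H^\bullet(Y,E)^G.
\end{equation}
The bundles $\cO_Y$ and $TY$ have no higher cohomology \cite{B}. So on the second page the terms with $j\le1$ are $H^i(\fl)\otimes H^j(\D_k)=0$. In total degree at most $2$, only $H^2(\D_k)$ remains. \fin

Put $H^2(\D)=\bigoplus_{k\ge2}H^2(\D_k)$, and for odd $m$ put $s_m(x)=\rho((\ad x)^m)\in\D^2_{m+2}$. Taking lowest terms in Lemma \ref{models}, we see that $s_1$ is a cocycle, and that $s_3,s_5$ are cocycles when $\n$ is abelian.

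\begin{lemma}\label{deep}
If $d\ge3$, then $H^2(\D)$ has basis $s_1$.
\end{lemma}

\Proof We first show that $G$ acts trivially on $H^i(Y,S^j\p)$ for $i\le2$. Suppose that the dual of the simple module of highest weight $\lambda$ occurs there. By Bott's theorem \cite{B}, $-w\cdot\lambda$ is a weight of $S^j\p$ for some $w\in W$ of length $i$, where the dot is the shifted action. So $w\cdot\lambda$ has nonpositive coefficients on all marked roots. But $w\cdot\lambda-\lambda$ involves at most two simple roots, so $\lambda$ has a nonpositive coefficient on some marked root. A nonzero dominant weight has only positive coefficients, hence $\lambda=0$.

Since $\X^1=\g$, the bundle $\p=\ker(\g\to TY)$ has no cohomology at all. Consider the Koszul resolutions
\begin{gather*}
0\to S^2\p\to\p\otimes\g\to\Lambda^2\g\to\Lambda^2TY\to0,\\
0\to S^3\p\to S^2\p\otimes\g\to\p\otimes\Lambda^2\g\to\Lambda^3\g\to\Lambda^3TY\to0.
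\end{gather*}
By the first one, $\rho:\Lambda^2\g\to\X^2$ has kernel $H^1(Y,S^2\p)$ and cokernel $H^2(Y,S^2\p)$. Neither $\Lambda^2\g$ nor $\X^2$ has invariants, so both groups vanish and $\X^2=\Lambda^2\g$. The second resolution then embeds the kernel of $\rho:\Lambda^3\g\to\X^3$ in $H^2(Y,S^3\p)$. So this kernel is $(\Lambda^3\g)^G=\C\phi$.

A cocycle is therefore an invariant $2$-form $\omega$ on $\g$ with $d\omega=F\phi$ for a polynomial $F$. Then $dF\wedge\phi=0$. The linear forms which divide $\phi$ form a proper submodule of $\g^*$, which must be zero, so $F$ is constant. If the coefficients of $\omega$ are homogeneous of degree different from $1$, then $\omega$ is closed, hence exact. In degree $1$, $\omega$ is a multiple of $\ad x$, because $\g$ occurs once in $\Lambda^2\g$. Finally $s_1$ is not exact, by (S). \fin

\begin{lemma}\label{abelian}
Under the hypotheses of Theorem \ref{C}(b), $H^2(\D)$ has basis $s_3,s_5$.
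\end{lemma}

\Proof For $m=3,5$ the sum $\alpha^m+\beta^m+\gamma^m$ over a triple is not identically zero. So $s_3$ and $s_5$ are not exact, by (S) and Lemma \ref{kernel}. We show that they span.

Since $\n$ acts trivially on $\g/\p$, the bundle $\Lambda^2TY$ is a sum of irreducible homogeneous bundles. By the Borel--Weil theorem, each submodule of $\X^2$ is the space of sections of a direct summand. The submodule $\rho(\Lambda^2\g)$ generates the bundle, so it equals $\X^2$. A homogeneous cocycle is thus $\rho(\omega)$, where $\omega$ is an invariant $2$-form with coefficients of some degree $m$, and $d\omega$ vanishes on all conjugates of $\n$. If $m\le1$, then $\omega$ is a multiple of $\iota_x\phi$ and $\rho(\omega)=0$. Assume $m\ge2$.

Write $\omega(t)$ in the form \eqref{omega}. Equivariance gives $\partial_{e_\alpha}\omega(t)=-[e_\alpha,\omega(t)]/\alpha$. It follows that $d\omega(t)=df-\Theta$, where $df\in\Lambda^3\ft$, and the only components of $\Theta$ are
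\begin{equation}\label{theta}
\begin{aligned}
\Theta(h,e_\alpha,e_{-\alpha})&=\partial_hu_\alpha+2\alpha(h)\,u_\alpha/\alpha,\\
\Theta(e_\alpha,e_\beta,e_\gamma)&=\frac{\alpha^2u_\alpha+\beta^2u_\beta+\gamma^2u_\gamma}{\alpha\beta\gamma}\ \phi(e_\alpha,e_\beta,e_\gamma).
\end{aligned}
\end{equation}
Let $\sigma$ be the Chevalley involution. At each fixed $t$, its action on $\Lambda^3\g$ fixes $\Theta$ and changes the sign of $df$.

\smallskip
\emph{Step 1: $df=0$ and $\Theta=D\cdot\phi$.} The roots of a three-dimensional abelian ideal are obtained from the highest root by subtracting at most two simple roots in succession. In Bourbaki's numbering, the roots subtracted are among $\alpha_1,\alpha_2,\alpha_{N-2},\alpha_{N-1}$ in type $A_{N-1}$; $\alpha_1,\alpha_2$ in type $C_n$; $\alpha_1,\alpha_2,\alpha_3$ in type $D_n$ with $n\ge5$; $\alpha_2,\alpha_4$ in type $E_6$; and $\alpha_1,\alpha_3$ in type $E_7$. None of these is marked, unless $Y\cong{\rm Gr}(2,N)$ with $N\ge5$. Apart from that case, (K) shows that $d\omega(t)$ lies in $\operatorname{End}(\g)\cdot\phi$. Such forms vanish on $\ft$, so $df=0$.

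Let $Y={\rm Gr}(2,N)$. The form $df-\Theta$ vanishes on the conjugates of $\n$, and $df+\Theta$ vanishes on those of $\sigma\n$. These are matrix blocks of sizes $2\times(N-2)$ and $(N-2)\times2$. So $df$ vanishes on the conjugates of a $2\times2$ block. By the injectivity of $\rho$ on $\Lambda^3\ft$ for ${\rm Gr}(2,4)$, it vanishes on the Cartan subalgebra of each coordinate subalgebra $\mathfrak{sl}(4)$. The top exterior powers of these Cartan subalgebras span $\Lambda^3\ft$, so $df=0$. Each three-dimensional abelian ideal fits in a block of size $1\times3$, $2\times2$ or $3\times1$, so it is conjugate into $\n$ or $\sigma\n$. Hence (K) applies to $\Theta$.

Choose $D$ as a linear function of $\Theta$, equivariantly for $T$ and $\sigma$. Then $D(t)$ acts on $\ft$ by an operator $A(t)$, and on $e_\alpha$ by a scalar $b_\alpha(t)=b_{-\alpha}(t)$. These are homogeneous polynomials of degree $m-1$. We view $A$ as a $\ft$-valued $1$-form on $\ft$. Then \eqref{theta} becomes
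\begin{align}
du_\alpha+2(u_\alpha/\alpha)\,d\alpha&=\alpha\circ A+2b_\alpha\,d\alpha,\label{one}\\
\alpha^2u_\alpha+\beta^2u_\beta+\gamma^2u_\gamma&=\alpha\beta\gamma\,(b_\alpha+b_\beta+b_\gamma).\label{two}
\end{align}

\emph{Step 2: reduction to $u_\alpha=\kappa_\alpha\alpha^m$.} By \eqref{one}, the expression $d(\ell\circ A)\wedge d\ell$, which is quadratic in $\ell\in\ft^*$, vanishes when $\ell$ is a root. A quadratic form which vanishes on all roots is zero, as one sees from the sums of simple roots along paths in the Dynkin diagram. So the expression vanishes for all $\ell$. By polarization, $d(\ell\circ A)=\eta\wedge d\ell$ for a $1$-form $\eta$ independent of $\ell$. Then $d\eta\wedge d\ell=0$ for all $\ell$, and $d\eta=0$ since $\dim\ft\ge3$. By the Poincar\'e lemma, $A=\lambda\,{\rm Id}+dv$ for a polynomial $\lambda$ and a polynomial map $v:\ft\to\ft$, homogeneous of degree $m$. Now \eqref{one} gives $d(u_\alpha-\alpha(v))\wedge d\alpha=0$, that is,
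\[
u_\alpha=\alpha(v)+\kappa_\alpha\alpha^m,\qquad\kappa_\alpha\in\C.
\]
This decomposition is unique, because $\alpha^m,\beta^m,\gamma^m$ are linearly independent for each triple. So $v$ is $W$-equivariant and $\kappa$ is $W$-invariant. Extend $v$ equivariantly to $\g$. Adding $\iota_{v(x)}\phi$ to $\omega$ does not change $\rho(\omega)$, so we may assume that $v=0$. We choose $A$ and $b_\alpha$ again for this new $\omega$. Since $\kappa_{-\alpha}=\kappa_\alpha$ and $u_{-\alpha}=-u_\alpha$, either $\kappa=0$ or $m$ is odd.

\smallskip
\emph{Step 3: the possible degrees.} Suppose that $\kappa\ne0$. By \eqref{one}, every root is an eigenvector of the transpose of $A$. So $A$ is a scalar $\lambda$, and $2b_\alpha=(m+2)\kappa_\alpha\alpha^{m-1}-\lambda$. Equation \eqref{two} becomes
\begin{equation}\label{three}
2\sum\kappa_\alpha\alpha^{m+2}=\alpha\beta\gamma\Big((m+2)\sum\kappa_\alpha\alpha^{m-1}-3\lambda\Big),
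\end{equation}
with sums over a triple. Thus $\lambda$ is constant in the directions of $\ker\alpha\cap\ker\beta$. These subspaces are nonzero and are permuted by $W$, so they span $\ft$. As $\lambda$ is homogeneous of positive degree, $\lambda=0$.

Setting $\gamma=0$ in \eqref{three} gives $\kappa_\alpha=\kappa_\beta$. The Dynkin diagram is connected, so $\kappa$ is constant. Setting $(\alpha,\beta,\gamma)=(1,1,-2)$ now gives
\[
2^{m+2}-2=(m+2)(2^{m-1}+2).
\]
This holds for $m=3$ and $m=5$. For $m\ge7$ the right side is larger.

So, after subtracting a multiple of $s_3$ or $s_5$, we have $\omega(t)=f(t)$ with $f$ closed and $W$-invariant. This cocycle is exact by (S). \fin

\section{Semi-linearization for $\p$}

In this section $\p$ is arbitrary again. Write $(x,y)\in\fl^*\times\n^*$ for the points of $\p^*$. Call a multivector field \emph{relative} if it is $L$-invariant and has no component $\partial/\partial x$. Such fields form the complex $C^\bullet(\p,\fl;S\p)$, and they are closed under the Schouten bracket. Call $\Pi$ \emph{semi-linear} if $\Pi-\Pi^{(1)}$ is relative. Equivalently, the coordinates $x$ have the same Hamiltonian vector fields for $\Pi$ as for $\Pi^{(1)}$. All Poisson structures below have linear part $\p$, and all isomorphisms in this section are tangent to the identity.

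\begin{lemma}\label{formal}
Every formal Poisson structure is isomorphic to a semi-linear one. If two semi-linear structures are formally isomorphic, then they are so by an $L$-equivariant map which preserves $x$.
\end{lemma}

\Proof Let $k\ge2$. By \eqref{HS}, the map $H^i(\p,\fl;S^k\p)\to H^i(\p,S^k\p)$ is injective for all $i$. By Lemma \ref{compare} it is bijective for $i=2$.

Suppose that the terms of $\Pi$ of degrees $2,\dots,k-1$ are relative. By the Jacobi identity, $[\Pi^{(1)},\Pi^{(k)}]$ is relative. By injectivity for $i=3$, the term $\Pi^{(k)}$ is a relative cochain plus a cocycle. By surjectivity for $i=2$, it is a relative cochain plus a coboundary. A change of coordinates of order $k$ removes the coboundary. This proves the first claim.

Now let $\Phi$ carry $\Pi$ to $\Pi'$, both semi-linear, and let $V$ be the lowest term of $\Phi-{\rm id}$. Its coboundary is relative. By injectivity for $i=2$ and the vanishing of $H^1$, we have $V=V'+[\Pi^{(1)},F]$ with $V'$ relative. Composing $\Phi$ with a Hamiltonian flow of $F$ for $\Pi$, and with a flow of $V'$, raises the order of $\Phi-{\rm id}$. The first flow preserves $\Pi$, and the second preserves semi-linearity. The infinite product of the flows of the successive fields $V'$ is the required isomorphism. \fin

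\begin{lemma}\label{analytic}
Every analytic Poisson structure is analytically isomorphic to a semi-linear one.
\end{lemma}

\Proof Let $\cO$ be the ring of analytic germs, and let $\hat\cO$ be its completion. Take formal semi-linear coordinates $(\hat x,\hat y)$. Among the linear functions of $\hat x$ are $\hat z_0,\dots,\hat z_d$. The derivation $\{\hat z_0,\cdot\}$ defines weights on $\hat\cO$, and $\hat I=(\hat y)$ is the Poisson ideal of series of positive weight.

\smallskip
\emph{The ideal $\hat I$ is analytic.} Let $2q$ be the generic rank of $\fl^*$, and let $J\subset\cO$ be the ideal generated by the coefficients of $\Pi^{q+1}$. Then $J\hat\cO\subset\hat I$. Choose $2q$ of the coordinates $\hat x$ whose bracket matrix has a nonzero Pfaffian $\Delta(\hat x)$. Adjoining $\hat z_0$ and a root coordinate $\hat y_\alpha$ gives a Pfaffian which is a nonzero constant times $\Delta\hat y_\alpha$. So $\Delta\hat I\subset J\hat\cO$ with $\Delta\notin\hat I$, and $\hat I$ is a minimal prime over $J\hat\cO$. Prime ideals of $\cO$ remain prime in $\hat\cO$. Hence $\hat I=I\hat\cO$, where $I$ is the ideal of an analytic Poisson submanifold $N$.

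\smallskip
\emph{The functions $\hat z_i|_N$ are analytic.} Let $I_2$ be the ideal generated by $I^2$ and $\{I,I\}$. As $\n_1$ generates $\n$, Nakayama's lemma shows that $I_2\hat\cO$ consists of the series of weight at least $2$. So $I/I_2$ is a free $\cO_N$-module with completion $\C[[\hat x]]\otimes\n_1$. A $1$-form $\xi=\sum\xi_j\,dw_j$ on $N$ acts on it by $\nabla_\xi=\sum\xi_j\{w_j,\cdot\}$, and this operator is $\cO_N$-linear when $\iota_\xi(\Pi|_N)=0$. The conditions
\[
\iota_\xi(\Pi|_N)=0,\qquad\nabla_\xi^2=\nabla_\xi
\]
are polynomial equations in the $\xi_j$ with analytic coefficients, and $d\hat z_i$ is a formal solution.

It is the only formal solution with value $z_i$ at $0$. Indeed, in the coordinates $\hat x$ a solution is an $\fl$-valued series $\xi(\hat x)$ which acts on $\n_1$ as an idempotent. It preserves the image and the kernel of the projection $\ad z_i|_{\n_1}$. Its value at $0$ forces it to be the identity on the first and zero on the second. So $\xi(\hat x)=z_i$ by faithfulness. By Artin's approximation theorem \cite{A}, $d\hat z_i$ is therefore analytic on $N$.

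\smallskip
\emph{Extension from $N$.} Choose $Z\in\cO$ such that $Z-\hat z_0$ lies in $\hat I$ and has order at least $2$. The operator $\{\hat z_0,\cdot\}$ is invertible on $\hat I$. So a product of formal Hamiltonian flows, with Hamiltonians in $\hat I$ of increasing orders at least $2$, takes $\hat z_0$ to $Z$. These flows fix $N$ pointwise. Transporting the formal coordinates by them, we may assume that $\hat z_0=Z$.

The analytic vector field $\{Z,\cdot\}$ is formally diagonal with integer eigenvalues. Its flow at time $2\pi\sqrt{-1}$ is thus the identity, and it generates a circle action. Averaging over this action shows that $\cO_0=\cO\cap\C[[\hat x]]$ restricts isomorphically onto $\cO_N$. In particular the $\hat z_i$ are analytic. They are central in $\cO_0$, and they too generate circle actions.

By the analytic Levi decomposition theorem \cite{Z}, a Levi factor of the linear part of an analytic Poisson structure lifts to a Lie algebra of analytic functions. Apply it to $N$, and adjoin the $\hat z_i$. We obtain a Lie algebra homomorphism $\fl\to\cO_0$ whose linear part is the inclusion. Take these functions as the coordinates $x$. As in \cite{GS}, their Hamiltonian action integrates to a germ of an action of a compact group, namely the product of a torus and the simply connected compact form of $[\fl,\fl]$. Averaging gives an equivariant lift $\n\to\cO$, which we take as the coordinates $y$. \fin

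\section{Normal forms for $\p$}

\noindent{\it Proof of Theorem \ref{B}.} Let $\Phi$ be a formal isomorphism between analytic structures $\Pi$ and $\Pi'$. After a linear change of coordinates it is tangent to the identity. By Lemmas \ref{analytic} and \ref{formal}, we may assume that $\Pi,\Pi'$ are semi-linear, and that $\Phi(x,y)=(x,\Phi_x(y))$ is $L$-equivariant. The weights of $z_0$ on $\n$ are positive. So $x\mapsto\Phi_x$ is a formal map into the finite-dimensional algebraic group $\Gamma$ of polynomial automorphisms of $\n^*$ commuting with $z_0$. Transforming $\Pi$ by the polynomial map $\Phi_0$, we may assume that $\Phi_0={\rm id}$.

Identify $\fl^*$ with $\fl$, and restrict to $x=t\in\ft$. The reduction of Section 2 applies with $(\fl,\n^*)$ in place of $(\g,Y)$, and we keep the letter $\rho$ for the action. It gives brackets of the form \eqref{dirac}, related by \eqref{gauge}. Here $B(t)$ and $B'(t)$ lie in the finite-dimensional space of $z_0$-invariant polynomial bivector fields on $\n^*$. Each is a holomorphic function of $t$, plus constant multiples of $1/\alpha(t)$ for the roots $\alpha$ of $\fl$.

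Let $\fh$ be the Lie algebra of $T$-invariant polynomial vector fields on $\n^*$. It contains $\ft$ as a central subalgebra. It acts diagonally on the root coordinates of $\n_1$, and $\ft$ acts faithfully on them. Hence $\fh=\ft\oplus\fh'$ for a $W_L$-invariant ideal $\fh'$. Write
\[
\Phi_t=\exp a(t)\,\exp\psi(t),
\]
where $a$ and $\psi$ are $W_L$-equivariant formal series without constant term, with values in $\ft$ and $\fh'$. We view $a$ as a $1$-form on $\ft$.

We claim that the kernel of the map $\sum h_i\otimes V_i\mapsto\sum\rho(h_i)\wedge V_i$ on $\ft\otimes\fh$ is $S^2\ft$. The fields $\rho(h_i)$ are generically independent. So for an element of the kernel, Cartan's lemma gives $V_i=\sum_jk_{ij}(y)\rho(h_j)$ with $k_{ij}$ rational and symmetric. Applying this to the root coordinates of $\n_1$, whose roots span $\ft^*$, shows that the $k_{ij}$ are constant. This proves the claim.

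Since $B'$ is $T$-invariant, the right side of \eqref{gauge} is $B(t)-(\exp\psi)^*B'(t)$. By the claim, $da$ and all the $\exp(-\psi)\,\partial_i\exp\psi$ are fixed linear functions of this expression. Along a line $t=\tau t_0$ with $t_0$ regular, $\psi$ therefore satisfies a system
\[
\tau\,\frac{d\psi}{d\tau}=H(\tau,\psi),\qquad H\text{ holomorphic near }(0,0).
\]
Every formal solution of such a Briot--Bouquet system converges \cite[Chapter 4]{IKSY}. By Baire's theorem, the homogeneous components $\psi_k$ satisfy a bound $|\psi_k|\le C^k$ on some ball. By Cauchy's inequality for the leading coefficient of $\tau\mapsto\psi_k(t_0+\tau u)$, with $t_0$ the center of that ball, they satisfy it on a ball around $0$. So $\psi$ converges.

The product of $da$ with the positive roots of $\fl$ now converges, and hence so does $da$. The radial homotopy formula gives $a=a_1+dF$, where $a_1$ converges and $F$ is a $W_L$-invariant formal series of order at least $2$. By Chevalley's theorem, $F$ extends to an $L$-invariant series on $\fl$. Its Hamiltonian flow is an $L$-equivariant formal automorphism of $\Pi$ which preserves $x$, and over $t$ it is the flow of $dF(t)\in\ft$. Composing $\Phi$ with this flow, we may assume that $a=a_1$. Then $\Phi_t$ converges.

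Finally, $\log\Phi_x$ is an equivariant formal map from $\fl$ to the Lie algebra of $\Gamma$. Every element of the compact form of $\fl$ is conjugate into $\ft$ under the compact form of $L$. For invariant norms, the component of degree $k$ of $\log\Phi_x$ is thus bounded by $C^k$ on the unit ball of this real form. By polarization a bound of the same kind holds on the complex ball. So $\Phi$ converges. \fin

\begin{lemma}\label{obstruction}
Suppose that two formal Poisson structures $\Pi,\Pi'$ with linear part $\p$ agree in degrees less than $k$, and are isomorphic by a map tangent to the identity. Then $\Pi^{(k)}-\Pi'^{(k)}$ is a coboundary.
\end{lemma}

\Proof Let $V$ be the lowest nonlinear term of the isomorphism, and let $j$ be its degree. If $j<k$, then $V$ is a cocycle, so it is Hamiltonian by Lemma \ref{compare}. Composing with a Hamiltonian flow of $\Pi$ raises $j$. We may thus assume that $j\ge k$, and then the claim is clear. \fin

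\noindent{\it Proof of Theorem \ref{C}.} By Theorem \ref{B}, it is enough to treat the formal case. Give the parameters $a,g_2,g_3$ the degrees $3,5,7$. By \eqref{variation}, changing the parameter of degree $k$ does not change $\Pi_c$ in lower degrees. It adds to $\Pi_c^{(k)}$ a proportional multiple of $\res(s_{k-2})$, with a nonzero constant of proportionality. By Lemmas \ref{compare}, \ref{deep} and \ref{abelian}, these terms form a basis of $\bigoplus_{k\ge2}H^2(\p,S^k\p)$.

Suppose that $\Pi$ agrees with some $\Pi_c$ in degrees less than $k$. The difference in degree $k$ is a cocycle. After adjusting the parameter of degree $k$, if there is one, it is a coboundary, and a change of coordinates of order $k$ removes it. By induction, $\Pi$ is isomorphic to a model.

By Lemma \ref{obstruction}, two different models are not isomorphic by a map tangent to the identity. It remains to show that every automorphism of $\p$ is the linear part of an automorphism of $\Pi_c$. Up to $\operatorname{Ad}P$, an automorphism of $\p$ preserves $\fb$ and $\ft$. It then permutes the simple roots, preserving the Cartan matrix and the set of marked roots. So it is the product of an element of $T$ and a diagram automorphism of $\g$ which preserves $\p$. Elements of $\operatorname{Ad}P$ are linear parts of products of Hamiltonian flows of $\Pi_c$. A diagram automorphism which preserves $\p$ acts on $\g\times Y$ preserving $\pi_{r_c}$ and $S$, so it preserves $\Pi_c$. \fin

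\noindent{\it Remark.} The dilations of $\g$ show that, for $\lambda\ne0$, the structure $\lambda\Pi_c$ is isomorphic to the model given by $\lambda c(\lambda z)$. In case (b) this replaces $(g_2,g_3)$ by $(\lambda^4g_2,\lambda^6g_3)$. So, up to a constant factor, the nonlinearizable structures are classified by the $j$-invariant in $\C\cup\{\infty\}$.

\section{Degeneracy of the non-affine parabolic subalgebras}

\begin{lemma}\label{degenerate}
If $\p$ is not affine, then $\Pi_{\coth}$ is not formally linearizable.
\end{lemma}

\Proof Suppose that $\Pi_r$ is formally linearizable, where $r=r_{\coth}$. A linearizing map can always be chosen tangent to the identity. Let $s\in\D^2_k$ be the lowest term of $r$. By \eqref{variation} and Lemma \ref{obstruction}, $\res(s)$ is a coboundary. By Lemma \ref{compare}, $s=\delta v$ for some $v\in\D^1_k$. The flow of $\pm v$ fixes $(0,o)$ and carries $\pi_r$ to $\pi_{r'}$, where $r'$ has higher order than $r$. The transverse structure $\Pi_{r'}$ is isomorphic to $\Pi_r$, so we can repeat the argument.

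In the limit, $\pi_r$ is carried to $\pi_0$ by a map $(x,y)\mapsto(x,\Phi_x(y))$, where $\Phi$ is an equivariant formal map from $\g$ to $\operatorname{Aut}Y$ with $\Phi_0={\rm id}$. For $t\in\ft$, equivariance gives $\log\Phi_t\in\ft'$. Let $\bar R(t)$ be the image in $\X^2/\Lambda^2\ft'$ of
\[
\sum_{\alpha>0}\coth(\alpha(t))\,\rho(e_\alpha\wedge e_{-\alpha}).
\]
The left side of \eqref{gauge} lies in $\Lambda^2\ft'$, so $\bar R(t)=\Phi_t^*\bar R_0(t)$.

By Lemma \ref{weights}, there are two linear forms on $\X^2/\Lambda^2\ft'$, of opposite weights, neither of which vanishes identically on $\bar R_0$. Their product $Q$ is $\ft'$-invariant. Hence
\[
Q(\bar R(t))=Q(\bar R_0(t)).
\]
Both sides are meromorphic on $\ft$, so this formal identity holds everywhere. The left side is periodic under $\pi\sqrt{-1}$ times the coweight lattice. The right side is a nonzero rational function, homogeneous of degree $-2$. This is a contradiction. \fin

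\noindent{\it Proof of Theorem \ref{A}.} If $\p$ is not affine, the analytic structure of Lemma \ref{degenerate} shows that $\p$ is degenerate in both senses.

The affine case is the theorem of \cite{DZ}, and we can recover it as follows. The torus $T$ has an open orbit in $Y=\mathbb P^n$, so $(\X^2)^T=\rho(\Lambda^2\ft)$. Along $\ft$, a cocycle in $\D^2_k$ is therefore $\rho(f)$ for a $W$-invariant polynomial $2$-form $f$. The computation which gave \eqref{theta} shows that $\rho(df)=0$. So $f$ is closed, and the cocycle is exact by (S). By Lemma \ref{compare}, $H^2(\p,S^k\p)=0$ for $k\ge2$, which gives formal nondegeneracy. Theorem \ref{B} gives analytic nondegeneracy. \fin

\noindent{\it Remark.} If $\p$ is the complexification of a parabolic subalgebra $\p_{\mathbb R}$ of a real form of $\g$, then $\Pi_{\coth}$ can be constructed over $\mathbb R$. So, unless $\p$ is affine, $\p_{\mathbb R}$ is degenerate in the formal, real analytic and smooth senses.

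\end{document}
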